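\documentclass[preprint,aps,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Parameter-Free Criterion for Leptonic CP Violation from
Reactor and Neutrino-Mode Superbeam Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that reactor data and the neutrino mode of a single
long-baseline experiment can establish leptonic CP violation without
assuming three-flavor mixing. For any number of neutrinos, with any
masses and mixing, CP conservation in vacuum implies
$P_{\mu e}\le(1-\sqrt{P_{ee}})(1+\sqrt{P_{\mu\mu}})$.
We extend the inequality to matter by a bound that holds to all orders
in the potential and is computed from the reactor spectrum. Neither
$\theta_{23}$ nor the sign of $\Delta m^2_{31}$ is an input. The
inequality is optimal in vacuum, and at the first oscillation maximum it
remains optimal to first order in the matter potential. For normal
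ordering and the upper octant, standard oscillations over 295~km violate
it at leading order for every $\sin\delta<0$, and by about 24\% at
$\delta=-\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

Reactor experiments have now measured $\theta_{13}$ \cite{DayaBay} and
the solar parameters \cite{JUNO} precisely, and accelerator experiments
have begun to constrain the phase $\delta$ \cite{T2KNOvA}. A recent
global fit favors the normal mass ordering and, mildly, the upper octant
of $\theta_{23}$ \cite{global}. Whether leptons violate CP is still open.

Minakata and Sugiyama \cite{MS} proposed to address the question without
an antineutrino beam, by combining $\nu_e$ appearance in a long-baseline
(LBL) experiment with a reactor measurement of $\theta_{13}$. They used
the approximate three-flavor probability with maximal $\theta_{23}$.
They found that an unknown sign of $\Delta m^2_{31}$ \cite{MN} removes
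about half of the sensitive region, and they left the octant ambiguity
untreated. Later fits handle these ambiguities numerically, and CP
violation can even be inferred from disappearance alone \cite{Denton}.
But all such inferences are made inside the three-flavor model, and
sterile states or nonunitary mixing can imitate the effect of $\delta$
\cite{Gandhi,Miranda}.

Two ways around this model dependence are known. Schwetz and Segarra
\cite{SS} look for a term odd in the baseline $L$ at fixed energy. They
need three baselines, reduced to two in Ref.~\cite{CPSS}, and three light
states with nearly standard oscillation frequencies. With a neutrino
beam their test is sensitive near $\delta=+\pi/2$ but not near
$\delta=-\pi/2$. Cheng, Kelly, Knobbe and Machado \cite{CKKM} reconstruct
the neutrino and antineutrino appearance probabilities at both DUNE and
Hyper-Kamiokande, and extrapolate them to vacuum assuming that the matter
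effect is linear in density times baseline. They project $3\sigma$
sensitivity for 60\% of the values of $\delta$.

In this paper we show that one long baseline and one beam polarity
suffice, however many neutrinos there are and whatever their masses. We
replace the parameter fit of Ref.~\cite{MS} by an exact inequality among
measured probabilities, which every CP-conserving theory in this class
must obey. To our knowledge it is the first criterion with these
properties. The matter effect is bounded rigorously, and the test covers
the region $\sin\delta<0$ that the neutrino-mode test of Ref.~\cite{SS}
misses.

The algebraic part of our argument has precedents. Bounds on the moduli
of a symmetric scattering matrix are classical in microwave network
theory \cite{Butterweck,Uhlir}, and we claim no novelty for
Eqs.~(\ref{block}) and (\ref{region}) as statements about matrices. In
neutrino physics, unitarity has been used to bound LBL probabilities and
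CP asymmetries \cite{BGG} and to infer CP violation from the moduli of
the mixing matrix \cite{FS}. What is new here is the application to the
measured evolution matrix, the bound that connects it to reactor data,
and the proof that the resulting criterion is optimal.

Our gain is in generality and in the experiments required. We do not
claim a higher statistical significance than a three-flavor fit or
Ref.~\cite{CKKM}. Sections~\ref{sec:crit} and \ref{sec:matter} are exact
under the stated assumptions. The numbers in Sec.~\ref{sec:sens} are
evaluations of leading-order formulas; no simulation has been made.

\section{Reactor-LBL Combined Criterion for CP Violation}
\label{sec:crit}

We consider $N\ge3$ neutrino states. Let $e$ and $\mu$ be the two
orthonormal basis vectors that describe $\nu_e$ and $\nu_\mu$. The
evolution operator $S(t,s)$ from position $s$ to position $t$ is
generated by
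\begin{equation}
H(t)=H_0+V(t),\qquad H_0=\frac{M^2}{2E},
\end{equation}
where $M^2$ is an arbitrary Hermitian matrix and $V(t)$ is a Hermitian
matter potential. We write $S=S(L,0)$ and
$P_{\alpha\beta}=P(\nu_\alpha\to\nu_\beta)=|S_{\beta\alpha}|^2$. CP is
conserved if the phases of the basis states can be chosen so that $H_0$
and $V(t)$ are real.

By CPT invariance, antineutrinos in vacuum evolve with $H_0^T$. Reactor
experiments therefore measure
\begin{equation}
R(t/E)=|e^\dagger S_0(t)\,e|^2,\qquad S_0(t)=e^{-iH_0t},
\end{equation}
which depends on distance and energy only through their ratio. At the
energy $E$ of the LBL experiment we define
\begin{equation}
r(t)=\sqrt{1-R(t/E)},\qquad 0\le t\le L .
\end{equation}
At the first oscillation maximum this requires reactor data for distance
over energy up to about $0.5$~km/MeV, a range covered by existing
experiments.

We need to know only three numbers about the potential. Subtracting a
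multiple of the identity changes only the overall phase of $S$, so we
replace $V$ by $W(t)=V(t)-V_{ee}(t)$. With $Q=1-ee^\dagger$, let
\begin{equation}
\|QW(t)Q\|\le v,\qquad \|QW(t)e\|\le\kappa,\qquad
\frac12\int_0^L\|W(t)-W(L-t)\|\,dt\le\zeta .
\label{norms}
\end{equation}
With standard interactions $W$ is diagonal. Its entries are
$-\sqrt2G_FN_e$ for $\nu_\mu$ and $\nu_\tau$, and
$-\sqrt2G_F(N_e-N_n/2)$ for each sterile state. In the Earth we may then
take $v=\sqrt2G_F\max N_e$ and $\kappa=0$, for every $N$. For a symmetric
density profile, $\zeta=0$.

Our main result is the following. \emph{If CP is conserved, then at every
energy}
\begin{equation}
\boxed{\;\sqrt{P_{\mu e}}\le
\sqrt{G\left(1+\sqrt{P_{\mu\mu}}\right)}+\zeta,\qquad
G=1-\sqrt{R(L/E)}+m,\;}
\label{main}
\end{equation}
\emph{where}
\begin{equation}
m=\int_0^L\!\big[v\,r(t)\,r(L-t)+2\kappa\,r(t)\big]dt
+\int_0^L\!dt\int_0^t\!ds\,\big[v\,r(L-t)+\kappa\big]\big[v\,r(s)+\kappa\big].
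\label{m}
\end{equation}
No oscillation parameter appears. The LBL experiment supplies $P_{\mu e}$
and $P_{\mu\mu}$, and the reactor experiment supplies $G$. Since $G$
increases with $r$, any upper bound on $r(t)$ may be used.

The derivation has three steps. The first uses unitarity alone. Put
\begin{equation}
a=|S_{ee}|,\qquad b=|S_{e\mu}|,\qquad c=|S_{\mu e}|,\qquad d=|S_{\mu\mu}| .
\end{equation}
The $2\times2$ block of $S$ in the $e$--$\mu$ sector has norm at most
one. Multiplying it on the left and right by diagonal phase matrices, we
can bring it to the form
\begin{equation}
T=\begin{pmatrix}a&b\\ c&d\,e^{i\chi}\end{pmatrix},\qquad \|T\|\le1 .
\end{equation}
Hence $1-(T+T^\dagger)/2$ is positive semidefinite. Its determinant,
$(1-a)(1-d\cos\chi)-(b+c)^2/4$, is nonnegative, and so
\begin{equation}
\frac{b+c}{2}\le\sqrt{(1-a)(1+d)} .
\label{block}
\end{equation}
This holds whether or not CP is conserved.

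The other two steps are proved in Sec.~\ref{sec:matter}. They are
\begin{align}
\big|a-\sqrt{R(L/E)}\big|&\le m &&\text{in all cases},\label{step2}\\
|S_{e\mu}-S_{\mu e}|&\le2\zeta &&\text{if $H_0$ and $V$ are real}.\label{step3}
\end{align}
The first gives $1-a\le G$, and the second gives $b\le(b+c)/2+\zeta$.
Inserting both in (\ref{block}) proves (\ref{main}).

The size of a violation has a direct meaning. Equations (\ref{block}) and
(\ref{step2}) give, with no assumption about CP,
\begin{equation}
\sqrt{P_{e\mu}}\le
2\sqrt{G\left(1+\sqrt{P_{\mu\mu}}\right)}-\sqrt{P_{\mu e}} .
\label{reverse}
\end{equation}
The data thus bound the time-reversed channel $\nu_e\to\nu_\mu$, and
place a lower limit on the T asymmetry, without a $\nu_e$ beam.

One may ask whether a better test can be built from the same three
probabilities. Appendix~\ref{app:region} shows that it cannot. In vacuum
or in uniform matter, the values $0\le a,d\le1$ and $P_{\mu e}\ge0$
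attained by CP-conserving theories are exactly those with
\begin{equation}
\begin{aligned}
P_{\mu e}&\le\min\{(1-a)(1+d),\,(1+a)(1-d)\}&&(N\ge3),\\
P_{\mu e}&\ge(1-a)(1-d)&&(\text{in addition, if }N=3).
\end{aligned}
\label{region}
\end{equation}
Near the oscillation maximum $a>d$, and the minimum is the first entry.
Sterile states therefore cannot raise the upper bound at all, whereas a
single one removes the lower bound entirely.

For three flavors and $P_{\mu\mu}=0$ the two bounds coincide, and they
detect every T asymmetry. Indeed, a $2\times2$ block of a $3\times3$
unitary matrix has a singular value equal to one. Thus
$\det(1-T^\dagger T)=0$, which for $d=0$ reads $a^2=(1-b^2)(1-c^2)$. It
follows that
\begin{equation}
P_{\mu e}-(1-a)=\sqrt{1-P_{\mu e}}
\left(\sqrt{1-P_{e\mu}}-\sqrt{1-P_{\mu e}}\right),
\end{equation}
which for $P_{\mu e}<1$ has the sign of $P_{\mu e}-P_{e\mu}$.

\section{Treatment of Matter and Resolution Effects in Reactor and LBL
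Experiments}
\label{sec:matter}

\subsection{Treatment of the reactor input}

The reactor experiment measures $\nu_e$ survival in vacuum, while
(\ref{block}) involves survival in matter. The shift between them depends
on the neutrino spectrum, and in particular on the mass ordering. We now
prove (\ref{step2}), which bounds the shift without knowledge of the
spectrum.

Apply Duhamel's formula in the two forms
\begin{align}
S&=S_0(L)-i\int_0^L S_0(L-t)\,W(t)\,S(t,0)\,dt,\\
S(t,0)&=S_0(t)-i\int_0^t S(t,s)\,W(s)\,S_0(s)\,ds .
\end{align}
With $\psi_t=S_0(t)e$ and $\phi_t=S_0(L-t)^\dagger e$, we obtain the
exact identity
\begin{equation}
S_{ee}-e^\dagger S_0(L)e=-i\int_0^L\phi_t^\dagger W(t)\psi_t\,dt
-\int_0^L\!dt\int_0^t\!ds\;\phi_t^\dagger W(t)S(t,s)W(s)\psi_s .
\label{duhamel}
\end{equation}
The point is that the components of these unit vectors orthogonal to $e$
are measured by the reactor experiment:
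\begin{equation}
\|Q\psi_t\|=r(t),\qquad\|Q\phi_t\|=r(L-t).
\end{equation}
Since $W_{ee}=0$, we have $W=QWQ+(QWee^\dagger+\text{h.c.})$, and the
bracket has norm $\|QWe\|\le\kappa$. Therefore
\begin{gather}
|\phi_t^\dagger W(t)\psi_t|\le v\,r(t)\,r(L-t)+\kappa\,[r(t)+r(L-t)],\\
\|W(s)\psi_s\|\le v\,r(s)+\kappa,\qquad
\|W(t)\phi_t\|\le v\,r(L-t)+\kappa .
\end{gather}
Because $\|S(t,s)\|=1$, the two terms on the right of (\ref{duhamel}) are
bounded by the two terms of (\ref{m}). This proves (\ref{step2}).

As an example, take $\kappa=0$ and
$r(t)=\sin2\theta_{13}\sin(\pi t/2L)$, the form of the reactor curve up
to the first maximum. The integrals give
\begin{equation}
m=\sin^22\theta_{13}\left[\frac{vL}{\pi}
+\left(\frac4{\pi^2}-\frac1\pi\right)(vL)^2\right].
\label{mvalue}
\end{equation}
For $L=295$~km, density $2.6$~g/cm$^3$ and electron fraction $0.5$, we
have $vL=0.148$. With $s_{13}^2=0.022$ the two terms are $0.0041$ and
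$0.0002$, compared with $1-\sqrt R=0.044$. By the same formula, matter
along a reactor baseline of 1.6~km changes $1-\sqrt R$ by only about
0.05\%, which we neglect.

\subsection{Treatment of the LBL input}

An asymmetric density profile makes $P_{\mu e}$ and $P_{e\mu}$ differ
even if CP is conserved \cite{AHLO,BPS}. To bound this effect, note that
transposition reverses the order of the factors in $S$. For real $H$,
therefore, $S^T=S'(L,0)$, where $S'$ is generated by $H_0+W(L-t)$.
Duhamel's formula gives
\begin{equation}
S-S^T=-i\int_0^L S(L,t)\,[W(t)-W(L-t)]\,S'(t,0)\,dt .
\label{asym}
\end{equation}
Taking the $e\mu$ element proves (\ref{step3}), and completes the proof
of (\ref{main}).

For $\kappa=0$ we can do better. The potential then acts only on the
range of $Q$, so the $e\mu$ element of (\ref{asym}) carries the factor
$\|QS(L,t)^\dagger e\|$. Moreover
\begin{equation}
\big\|S(L,t)^\dagger e-\phi_t\big\|\le\int_t^L\|W(s)\phi_s\|\,ds
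\le vL\max r .
\end{equation}
Hence $\zeta$ may be multiplied by $(1+vL)\max r$. If the densities at
mirror points of the 295~km baseline differ by at most 5\%, the term
added in (\ref{main}) is about $0.0013$ or less, while
$\sqrt{P_{\mu e}}\simeq0.25$.

We turn to the energy resolution. After background subtraction, an event
sample measures a weighted average of a probability over the true energy.
Let $w_e(E)$ and $w_\mu(E)$ be the normalized weights, flux times cross
section times acceptance, of the appearance and disappearance samples.
Denote the averages by $\langle\cdot\rangle_e$ and
$\langle\cdot\rangle_\mu$, and suppose that $w_\mu>0$ wherever $w_e>0$.
The Cauchy--Schwarz inequality gives
\begin{equation}
\big\langle G\sqrt{P_{\mu\mu}}\big\rangle_e^2\le
\big\langle G^2w_e/w_\mu\big\rangle_e\,\langle P_{\mu\mu}\rangle_\mu .
\end{equation}
Let $\zeta$ be valid at all energies in the sample. Applying the triangle
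inequality in $L^2(w_e)$ to (\ref{main}), we find that CP conservation
implies
\begin{equation}
\sqrt{\langle P_{\mu e}\rangle_e}\le
\left[\langle G\rangle_e+
\sqrt{\big\langle G^2w_e/w_\mu\big\rangle_e\langle P_{\mu\mu}\rangle_\mu}
\,\right]^{1/2}+\zeta .
\label{binned}
\end{equation}
In this form the LBL input consists of two event rates. The LBL spectra
need not be unfolded or assumed smooth.

\section{Estimation of Sensitivity of the Reactor-LBL Criterion}
\label{sec:sens}

We now suppose that nature has three flavors and ask when the
inequalities are violated. We take constant density and standard
interactions, and work at the first minimum of $P_{\mu\mu}$. We keep the
first order in $vL$ and in $\alpha=\Delta m^2_{21}/|\Delta m^2_{31}|$, as
in the expansion of Ref.~\cite{AKS}. Let $\sigma=\pm1$ be the sign of
$\Delta m^2_{31}$, and let $\Delta=|\Delta m^2_{31}|L/4E$.

For $\alpha=0$ the state $\nu_y=c_{23}\nu_\mu-s_{23}\nu_\tau$ decouples,
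and $\nu_e$ mixes only with $\nu_x=s_{23}\nu_\mu+c_{23}\nu_\tau$. Then
$|S_{xx}|=a$, $|S_{yy}|=1$, and
\begin{equation}
P_{\mu e}=s_{23}^2(1-a^2),\qquad
S_{\mu\mu}=s_{23}^2S_{xx}+c_{23}^2S_{yy} .
\label{twolevel}
\end{equation}
The two-level solution is
\begin{equation}
1-a^2=\sin^22\theta_{13}\,\frac{\sin^2(C\Delta)}{C^2},\qquad
C^2=1-2A\cos2\theta_{13}+A^2,\qquad A=\frac{\sigma vL}{2\Delta} .
\end{equation}
At $\Delta=\pi/2$ this gives
\begin{equation}
1-a=g+\sigma m_1+O(v^2L^2),\qquad g=2s_{13}^2,\qquad
m_1=\frac{vL}{\pi}\sin^22\theta_{13} .
\label{shift}
\end{equation}
At the minimum of $P_{\mu\mu}$ the two terms of $S_{\mu\mu}$ are
antiparallel. Thus $s_{23}^2a-c_{23}^2=\omega d$, where $\omega=\pm1$
labels the effective octant. Equivalently, $s_{23}^2(1+a)=1+\omega d$, so
that $P_{\mu e}=(1-a)(1+\omega d)$.

To first order in $\alpha$, the values of $a$ and $d$ at the minimum are
unchanged, because $|U_{\beta1}|^2+|U_{\beta2}|^2e^{-i\epsilon}$ has
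modulus $1-|U_{\beta3}|^2+O(\epsilon^2)$. The appearance probability
acquires the usual interference term \cite{NPV}. Altogether,
\begin{equation}
P_{\mu e}=(g+\sigma m_1)(1+\omega d)-X\sin\delta,\qquad
X=4\pi\alpha\,s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2 .
\label{standard}
\end{equation}
For illustration we use $s_{12}^2=0.31$, $s_{13}^2=0.022$,
$\alpha=0.030$, $vL=0.148$, and $s_{23}^2=0.56$ or $0.47$. Then
$g=0.044$, $m_1=0.00406$ and $X=0.0126$.

\subsection{CP sensitivity with three flavors and known mass ordering}

If $N=3$ and $\sigma$ are taken as known, $a$ follows from (\ref{shift}),
and both sides of (\ref{region}) apply:
\begin{equation}
|P_{\mu e}-(1-a)|\le(1-a)\,d .
\end{equation}
By (\ref{standard}), this fails whenever $\omega\sin\delta<0$, and also
when $\omega\sin\delta>2d(1-a)/X$. For $d=0$ it fails for every
$\sin\delta\ne0$. This recovers the method of Ref.~\cite{MS}, with the
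assumption about $\theta_{23}$ replaced by the measured $P_{\mu\mu}$.

\subsection{CP sensitivity with unknown ordering and unknown number of
states}

We now use only (\ref{main}), in which $G=g+m_1$ to the present order.
Subtracting the bound from (\ref{standard}) gives
\begin{equation}
P_{\mu e}-G(1+d)=-X\sin\delta-(1-\sigma)\,m_1(1+\omega d)
-(1-\omega)\,d\,(g+m_1).
\label{excess}
\end{equation}
If $N=3$ is assumed but $\sigma$ is not, (\ref{step2}) and (\ref{region})
also give the lower bound $P_{\mu e}\ge(g-m_1)(1-d)$, for which
\begin{equation}
(g-m_1)(1-d)-P_{\mu e}=X\sin\delta-(1+\sigma)\,m_1(1+\omega d)
-(1+\omega)\,d\,(g-m_1).
\label{deficit}
\end{equation}
Table~\ref{tab} shows where these expressions are positive.

\begin{table}[h]
\begin{tabular}{|l|c|c||c|c|}
\hline
True ordering & $s_{23}^2$ & $d$ & Upper bound (any $N$) & Lower bound ($N=3$)\\
\hline
normal   & 0.56 & 0.093 & $\sin\delta<0$    & never\\
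normal   & 0.47 & 0.083 & $\sin\delta<-0.6$ & $\sin\delta>0.6$\\
inverted & 0.56 & 0.098 & $\sin\delta<-0.7$ & $\sin\delta>0.6$\\
inverted & 0.47 & 0.079 & never             & $\sin\delta>0$\\
\hline
\end{tabular}
\caption{Values of $\delta$ for which the bounds are violated at 295~km,
from (\ref{excess}) and (\ref{deficit}), before experimental errors.
Neither test takes the ordering or the octant as input. We estimate that
the neglected second-order terms move the thresholds by up to about 0.1.}
\label{tab}
\end{table}

The first row is the case favored by Ref.~\cite{global}. There, at this
order, giving up the ordering, the octant and the number of neutrinos
costs nothing in the half-plane $\sin\delta<0$. At $\delta=-\pi/2$ we find
\begin{equation}
P_{\mu e}=0.0651,\qquad G(1+d)=0.0525,
\label{bench}
\end{equation}
a violation by 24\%. Equation~(\ref{reverse}) then gives
$P_{e\mu}\le0.041$, close to the actual value $0.040$.

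To see the cost of finite resolution, let $w_e=w_\mu$ be Gaussian in
$L/E$, centered on the minimum, with a relative width of 10\%. Then
$\langle\cos^2\Delta\rangle=(1-e^{-\pi^2/200})/2=0.024$. We approximate
$P_{\mu\mu}$ by $d^2+(1-d^2)\cos^2\Delta$, and the shapes of $G$ and
$P_{\mu e}$ by $\sin^2\Delta$. This gives
$\langle P_{\mu\mu}\rangle=0.033$, and the squares of the two sides of
(\ref{binned}) become $0.0635$ and $0.0554$. The violation survives, and
persists for $\sin\delta\lesssim-0.3$. For orientation, suppose that the
errors are independent and equal to 4\% on the appearance rate, 3\% on
$G$, and $0.004$ on $P_{\mu\mu}$. The excess is then about $3.9\sigma$ in
(\ref{bench}) and $2.6\sigma$ after smearing. These errors are
assumptions, not a forecast for a particular detector.

The losses in the other rows cannot be avoided by lowering the bound
(\ref{main}), as we now prove. Fix the reactor curve
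$r(t)=\sin2\theta_{13}\sin(\pi t/2L)$ with $0<\theta_{13}<\pi/4$, and fix
$0<d<\cos2\theta_{13}$. Consider the CP-conserving model with $\alpha=0$,
$\sigma=+1$ and $\Delta=\pi/2$, which has exactly this reactor curve. In
(\ref{twolevel}) we have $S_{xx}/S_{yy}=-ae^{i\varphi}$ with
$\varphi=O(vL)$, so that
\begin{equation}
|S_{\mu\mu}|^2=(s_{23}^2a-c_{23}^2)^2+2s_{23}^2c_{23}^2\,a\,(1-\cos\varphi).
\end{equation}
As $s_{23}^2$ runs from $1/(1+a)$ to 1, $|S_{\mu\mu}|$ runs from $O(vL)$
to $a$. For small $vL$ it therefore takes the value $d$, at a point where
$s_{23}^2(1+a)=1+d+O(v^2L^2)$. By (\ref{mvalue}), (\ref{twolevel}) and
(\ref{shift}),
\begin{equation}
P_{\mu e}=G(1+d)+O(v^2L^2).
\end{equation}
Thus a CP-conserving model saturates (\ref{main}) through first order in
the potential, for every allowed $d$.

\section{Concluding Remarks}

We have shown that the reactor-LBL method can be freed from the
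three-flavor model. A violation of (\ref{main}) or (\ref{binned})
excludes CP conservation for every number of neutrinos, every mass
spectrum and every mixing matrix. We add four remarks.

\vskip 0.3cm
\noindent
(1) For $N\ge4$ the test is necessarily one-sided. If $\nu_e$ mixes only
with a sterile state and $\nu_\mu$ only with $\nu_\tau$, then
$P_{\mu e}=0$ however deep the two disappearance dips are. The region
$\sin\delta>0$ can be reached by applying the same inequality to an
antineutrino beam, or by the tests of Refs.~\cite{SS,CPSS}.

\vskip 0.3cm
\noindent
(2) The dependence of the sensitivity on the true ordering is much weaker
at the second maximum, $\Delta=3\pi/2$. There $m_1$ is unchanged as a
bound, while $X\to3X$ and $\sigma\to\sigma/3$ in (\ref{excess}) and
(\ref{deficit}). At first order and for the same $vL$, all eight
thresholds of Table~\ref{tab} fall below $|\sin\delta|=0.4$. Second-order
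terms are larger there, and reactor data up to $1.5$~km/MeV would be
needed.

\vskip 0.3cm
\noindent
(3) Nonstandard interactions in propagation are covered once $v$ and
$\kappa$ are bounded. For example, $\kappa=0.05v$ adds about $0.003$ to
$G$. Invisible decay is also covered, with CP conservation meaning
$H=H^T$. The proof of (\ref{main}) needs only that the evolution
operators have norm at most one, in which case $\|Q\psi_t\|\le r(t)$ and
$\|Q\phi_t\|\le r(L-t)$. Decoherence and general new interactions at the
source or detector are not covered. References~\cite{SS,CKKM} are more
general in some of these respects.

\vskip 0.3cm
\noindent
(4) Equation~(\ref{main}) refers to absolute probabilities. If heavy
states have already oscillated before the near detectors, near-far ratios
differ from these probabilities. Appendix~\ref{app:nf} gives the
criterion for the ratios. The main change is that the square root of the
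appearance probability at the near detector is added to the bound. In
(\ref{bench}) the margin in $\sqrt{P_{\mu e}}$ is $0.026$, so that
probability must be shown to lie well below $7\times10^{-4}$. This is a
demanding requirement, and the appendix shows that the term cannot be
dropped.

\appendix

\section{Region allowed by CP conservation}
\label{app:region}

We prove (\ref{region}). For constant real $H$ we have $S=Z^TZ$, where
$Z=e^{-iHL/2}$ is unitary.

Conversely, let $Z$ be any unitary matrix and $S=Z^TZ$. Then $S$ is
symmetric and $SS^*=1$, so its real and imaginary parts are commuting
real symmetric matrices. They are diagonalized by one real orthogonal
matrix. Hence $S=e^{-iHL}$ with $H$ real symmetric, and for a given real
constant $V$ we may set $H_0=H-V$.

It is therefore enough to let $u=Ze$ and $w=Z\mu$ range over all
orthonormal pairs in $\mathbb C^N$, with
\begin{equation}
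a=|u^Tu|,\qquad b=|u^Tw|,\qquad d=|w^Tw| .
\end{equation}
Choose the phase of $u$ so that $u^Tu=a$. Its real and imaginary parts
are then orthogonal, so there are real orthonormal vectors $f_1$, $f_2$
with
\begin{equation}
u=\cos\vartheta\,f_1+i\sin\vartheta\,f_2,\qquad\cos2\vartheta=a,\qquad
0\le\vartheta\le\pi/4 .
\end{equation}
The vector $u'=i\sin\vartheta\,f_1+\cos\vartheta\,f_2$ satisfies
$u^\dagger u'=0$, $u^Tu'=i\sqrt{1-a^2}$ and $u'^Tu'=a$. The general unit
vector orthogonal to $u$ is $w=zu'+n$, where $n$ is orthogonal to $f_1$
and $f_2$, and $\|n\|^2=1-y$ with $y=|z|^2\in[0,1]$. Thus
\begin{equation}
b^2=y\,(1-a^2),\qquad d=|az^2+n^Tn| .
\end{equation}

For $N\ge4$, $n^Tn$ takes every complex value of modulus at most $1-y$.
A value $d\ge0$ is then attained if and only if
\begin{equation}
ay-(1-y)\le d\le ay+(1-y).
\label{yrange}
\end{equation}
For $N=3$, $n$ has one component, so $n^Tn$ has modulus exactly $1-y$ and
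an arbitrary phase. This adds the single condition $d\ge(1-y)-ay$.

For $a<1$ we substitute $y=b^2/(1-a^2)$, and these three conditions
become (\ref{region}). The requirement $y\le1$ adds nothing, since it
follows from (\ref{yrange}). For $a=1$, both (\ref{region}) and the
construction give $b=0$, and every $d$ is attained with $y=(1+d)/2$.

\section{Near-far ratios in the presence of heavy states}
\label{app:nf}

Suppose that some states are heavy enough for their oscillations to be
averaged at all detectors. We adopt the usual description of this regime
\cite{Blennow,FMN},
\begin{equation}
P_{\alpha\beta}(L)=|n_\beta^\dagger S\,n_\alpha|^2+C_{\alpha\beta},\qquad
C_{\alpha\beta}=\sum_{j\ {\rm heavy}}|U_{\alpha j}|^2|U_{\beta j}|^2 .
\end{equation}
Here $S$ acts on the light states, whose number is arbitrary, and
$n_\alpha$ is the projection of $\nu_\alpha$ on them. We write
$\|n_\alpha\|^2=N_\alpha=1-\epsilon_\alpha$, so that
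$C_{\alpha\alpha}\le\epsilon_\alpha^2$. The near detectors see $S=1$.

Now let $e$ and $\mu$ denote $n_e$ and $n_\mu$ normalized to unit length,
and define $a$, $b$, $d$ and the bounds (\ref{norms}) with these vectors.
If CP is conserved they are real, but their overlap $\eta=e^T\mu$ need
not vanish. The proofs of (\ref{step2}) and (\ref{step3}) did not use
orthogonality, so only (\ref{block}) has to be replaced.

Multiply $S$ by a phase so that $e^TSe=a$. Since $\|S\|\le1$, the matrix
\begin{equation}
K=\begin{pmatrix}1&-S\\-S^\dagger&1\end{pmatrix}
\end{equation}
is positive semidefinite. For $p=(e,e)$ and $q=(z^*\mu,z\mu)$ with
$|z|=1$, we find
\begin{equation}
p^\dagger Kp=2(1-a),\qquad q^\dagger Kq\le2(1+d),\qquad
{\rm Re}\,p^\dagger Kq={\rm Re}\big[z\,(2\eta-e^TS\mu-\mu^TSe)\big].
\end{equation}
The Cauchy--Schwarz inequality for $K$, maximized over $z$, gives
\begin{equation}
\big|\tfrac12(e^TS\mu+\mu^TSe)-\eta\big|\le\sqrt{(1-a)(1+d)} .
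\end{equation}
With (\ref{step2}) and (\ref{step3}), it follows that
\begin{equation}
b\le|\eta|+Y,\qquad Y=\sqrt{G(1+d)}+\zeta .
\label{eta}
\end{equation}

It remains to express this through the measured ratios
$\hat P_{\mu\beta}(L)=P_{\mu\beta}(L)/P_{\mu\mu}(0)$ and the reactor
far-to-near ratio $\hat R$. First,
\begin{equation}
\hat P_{\mu\mu}=\frac{N_\mu^2d^2+C_{\mu\mu}}{N_\mu^2+C_{\mu\mu}}\ge d^2,
\qquad
r^2=(1-\hat R)\left(1+\frac{C_{ee}}{N_e^2}\right)
\le(1-\hat R)\left(1+\frac{\epsilon_e^2}{N_e^2}\right).
\end{equation}
We compute $G$ from this upper bound on $r$, which differs from the
measured value only at order $\epsilon_e^2$. Next,
$P_{\mu e}(L)=N_eN_\mu b^2+C_{\mu e}$ and
$P_{\mu e}(0)=N_eN_\mu\eta^2+C_{\mu e}$. By (\ref{eta}) and the triangle
inequality in the plane,
\begin{equation}
\sqrt{P_{\mu e}(L)}\le\sqrt{P_{\mu e}(0)}+\sqrt{N_eN_\mu}\;Y .
\end{equation}
Dividing by $\sqrt{P_{\mu\mu}(0)}\ge N_\mu$ and using $N_e\le1$, we
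conclude that CP conservation implies
\begin{equation}
\sqrt{\hat P_{\mu e}(L)}\le\sqrt{\hat P_{\mu e}(0)}
+\frac{\sqrt{G\big(1+\sqrt{\hat P_{\mu\mu}(L)}\,\big)}+\zeta}
{\sqrt{1-\epsilon_\mu}} .
\end{equation}

The first term is needed. In vacuum take $S=1-2ff^T$, with $f$ a real
unit vector whose components $f_e=f^Te$ and $f_\mu=f^T\mu$ obey
$f_e^2\le1/2\le f_\mu^2$. Then $1-a=2f_e^2$, $1+d=2f_\mu^2$ and
$b=|\eta-2f_ef_\mu|$. If $\eta$ and $f_ef_\mu$ have opposite signs,
(\ref{eta}) holds with equality.

\begin{thebibliography}{99}

\bibitem{DayaBay}
F.~P.~An {\it et al.} (Daya Bay), Phys.\ Rev.\ Lett.\ {\bf 130}, 161802 (2023).

\bibitem{JUNO}
JUNO Collaboration, arXiv:2609.37895.

\bibitem{T2KNOvA}
T2K and NOvA Collaborations, Nature {\bf 646}, 818 (2025).

\bibitem{global}
M.~Beccaria {\it et al.}, arXiv:2612.18488.

\bibitem{MS}
H.~Minakata and H.~Sugiyama, arXiv:hep-ph/0309323.

\bibitem{MN}
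H.~Minakata and H.~Nunokawa, arXiv:hep-ph/0108085.

\bibitem{Denton}
P.~B.~Denton, Phys.\ Rev.\ Lett.\ {\bf 133}, 031801 (2024).

\bibitem{Gandhi}
R.~Gandhi, B.~Kayser, M.~Masud and S.~Prakash, arXiv:1508.06275.

\bibitem{Miranda}
O.~G.~Miranda, M.~T\'ortola and J.~W.~F.~Valle,
Phys.\ Rev.\ Lett.\ {\bf 117}, 061804 (2016).

\bibitem{SS}
T.~Schwetz and A.~Segarra, Phys.\ Rev.\ Lett.\ {\bf 128}, 091801 (2022).

\bibitem{CPSS}
S.~S.~Chatterjee, S.~Patra, T.~Schwetz and K.~Sharma, arXiv:2408.06419;
see also arXiv:2508.04766.

\bibitem{CKKM}
T.~Cheng, K.~J.~Kelly, M.~Knobbe and P.~A.~N.~Machado, arXiv:2610.37744.

\bibitem{Butterweck}
H.~J.~Butterweck, IEEE Trans.\ Circuit Theory {\bf 13}, 290 (1966).

\bibitem{Uhlir}
A.~Uhlir, IEEE Trans.\ Microwave Theory Tech.\ {\bf 18} (1970).

\bibitem{BGG}
S.~M.~Bilenky, C.~Giunti and W.~Grimus, arXiv:hep-ph/9705300.

\bibitem{FS}
Y.~Farzan and A.~Yu.~Smirnov, Phys.\ Rev.\ D {\bf 65}, 113001 (2002).

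\bibitem{AHLO}
E.~K.~Akhmedov, P.~Huber, M.~Lindner and T.~Ohlsson,
Nucl.\ Phys.\ B {\bf 608}, 394 (2001).

\bibitem{BPS}
G.~Barenboim, S.~J.~Parke and A.~S\'anchez Vargas, arXiv:2611.27985.

\bibitem{AKS}
J.~Arafune, M.~Koike and J.~Sato, Phys.\ Rev.\ D {\bf 56}, 3093 (1997).

\bibitem{NPV}
H.~Nunokawa, S.~J.~Parke and J.~W.~F.~Valle, arXiv:0710.0554.

\bibitem{Blennow}
M.~Blennow, P.~Coloma, E.~Fern\'andez-Mart\'inez, J.~Hern\'andez-Garc\'ia
and J.~L\'opez-Pav\'on, arXiv:1609.08637.

\bibitem{FMN}
C.~S.~Fong, H.~Minakata and H.~Nunokawa, arXiv:1712.02798.

\end{thebibliography}

\end{document}
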